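\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}

\title[Error bounds for McMahon's expansions]{Error bounds for McMahon's asymptotic expansions of the zeros of the Bessel and allied functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McMahon's two expansions describe the large zeros of the cylinder functions and of their derivatives. Error bounds after an arbitrary number of terms have been available only for the first expansion, and only for orders $|\nu|\le\frac12$. We represent both remainder terms exactly for every real order, and deduce two-sided bounds in terms of the first omitted coefficients. The bounds hold after any number of terms and down to the first zero. As an application, we prove that the expansions of the zeros of $\Ai'$ and $\Bi'$, and of the values associated with all four sequences of real Airy zeros, are enveloping. This answers questions of Fabijonas and Olver. We also examine the sharpness of the bounds.
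\end{abstract}
\maketitle

\section{Introduction and main results}\label{section1}

The subject of this paper is the approximation of the positive zeros of the cylinder function
\[
\mathcal C_\nu(x)=J_\nu(x)\cos(\pi\alpha)+Y_\nu(x)\sin(\pi\alpha)
\]
and of its derivative, where $\nu$ and $\alpha$ are real. A change in the sign of $\nu$ amounts to a shift of $\alpha$, so we assume throughout that $\nu\ge0$.

McMahon \cite{McMahon} found in 1894 that the large zeros of $\mathcal C_\nu$ have the asymptotic expansion
\begin{equation}\label{mc1}
\beta+\sum_{n=1}^\infty\frac{c_n}{\beta^{2n-1}},\qquad \beta=\big(k+\alpha+\tfrac12\nu-\tfrac14\big)\pi,
\end{equation}
as the integer $k$ tends to $+\infty$, and that those of $\mathcal C'_\nu$ have the expansion
\begin{equation}\label{mc2}
\beta+\sum_{n=1}^\infty\frac{\widetilde c_n}{\beta^{2n-1}},\qquad \beta=\big(k+\alpha+\tfrac12\nu-\tfrac34\big)\pi .
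\end{equation}
The coefficients are polynomials in $\mu=4\nu^2$ \cite[\S10.21(vi)]{NIST}, beginning with
\[
c_1=-\frac{\mu-1}{8},\quad c_2=-\frac{(\mu-1)(7\mu-31)}{384},\quad
\widetilde c_1=-\frac{\mu+3}{8},\quad \widetilde c_2=-\frac{7\mu^2+82\mu-9}{384}.
\]

The error after a fixed small number of terms of \eqref{mc1} was estimated by Hethcote \cite{Hethcote} in 1970, and by Gatteschi and Giordano \cite{GG} and Elbert and Laforgia \cite{EL} in 2000. In 2021, Nemes \cite{NemesZeros} proved a conjecture of Elbert and Laforgia: if $\nu<\frac12$, then \eqref{mc1} is enveloping. This means that each remainder has the sign of the first omitted term and is smaller in absolute value. More recently, Baricz, Kumar and Ponnusamy \cite{BKP} bounded the error in approximations of McMahon type to zeros of derivatives, for $k$ exceeding a quantity of order $\nu^2$, and Dunster \cite{Dunster} bounded the error after three terms of a different, uniform expansion. As far as we know, no bound after an arbitrary number of terms has been given for \eqref{mc1} with general $\nu>\frac12$, or for \eqref{mc2}. Our aim is to solve this problem for both expansions.

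We need some notation. Let $\theta_\nu(x)$ and $\phi_\nu(x)$, $x>0$, be the continuous arguments of $H^{(1)}_\nu(x)$ and $H^{(1)\prime}_\nu(x)$ with $\theta_\nu(0+)=-\frac\pi2$ and $\phi_\nu(0+)=\frac\pi2$, and put
\[
\Theta_\nu(x)=\theta_\nu(x)+\big(\tfrac12\nu+\tfrac14\big)\pi,\qquad
\widetilde\Theta_\nu(x)=\phi_\nu(x)+\big(\tfrac12\nu-\tfrac14\big)\pi .
\]
The derivative $\Theta'_\nu(x)$ is positive, and $\widetilde\Theta'_\nu(x)$ has the sign of $x-\nu$ \cite[\S10.18]{NIST}. Let $X_\nu$ be the inverse of $\Theta_\nu$ on $(0,+\infty)$, and let $\widetilde X_\nu$ be the inverse of $\widetilde\Theta_\nu$ on $(\nu,+\infty)$. The positive zeros of $\mathcal C_\nu$ are exactly the values of $X_\nu$ at the points $\beta$ of \eqref{mc1}. The zeros of $\mathcal C'_\nu$ exceeding $\nu$ are exactly the values of $\widetilde X_\nu$ at the points $\beta$ of \eqref{mc2}. The positive parts of the domains of $X_\nu$ and $\widetilde X_\nu$ are $(\omega,+\infty)$ and $(\widetilde\omega,+\infty)$, where
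\[
\omega=\max\big(0,\big(\tfrac12\nu-\tfrac14\big)\pi\big),\qquad
\widetilde\omega=\max\big(0,\widetilde\Theta_\nu(\nu+)\big)\le\big(\tfrac12\nu+\tfrac14\big)\pi .
\]
The last inequality is strict when $\nu>0$. For a positive integer $N$, the remainder terms are defined by
\[
X_\nu(\beta)=\beta+\sum_{n=1}^{N-1}\frac{c_n}{\beta^{2n-1}}+R_N(\beta,\nu),\qquad
\widetilde X_\nu(\beta)=\beta+\sum_{n=1}^{N-1}\frac{\widetilde c_n}{\beta^{2n-1}}+\widetilde R_N(\beta,\nu).
\]

We follow the principle that Nemes applied to the Lommel function in \cite{NemesLommel} (see also Boyd \cite{Boyd}). One writes the remainder as the integral of a simple kernel against a weight of constant sign whose total mass is the first omitted coefficient. The idea of obtaining such an integral for zeros, by continuing $X_\nu$ analytically and applying Cauchy's formula, is from \cite{NemesZeros}. Beyond the range treated there, the inverse phase function acquires singularities on the positive axis, and the Hankel functions may vanish in the right half-plane. We overcome this by constructing the continuation as the flow of a differential equation, followed by a reflection. The outcome is a representation with two weights, each of constant sign.

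\begin{theorem}\label{thm1}
Let $\nu\ge0$. The function $X_\nu(w)$ continues analytically to the half-plane $\Re(w)>0$ cut along $(0,\omega]$, and across the positive imaginary axis. The difference $X_\nu(w)-w$ is bounded in the cut half-plane. Moreover, $\Re X_\nu(is)$ has the sign of $\cos(\pi\nu)$ for all $s>0$, being zero if $\cos(\pi\nu)=0$, and $\Im X_\nu(s+i0)\ge0$ for almost all $s\in(0,\omega)$. For every positive integer $N$ and every $\beta$ in the cut half-plane,
\begin{equation}\label{rep}
R_N(\beta,\nu)=\frac{2}{\pi\beta^{2N-1}}\left((-1)^{N-1}\int_0^{+\infty}\frac{s^{2N-2}\,\Re X_\nu(is)}{1+(s/\beta)^2}ds-\int_0^\omega\frac{s^{2N-2}\,\Im X_\nu(s+i0)}{1-(s/\beta)^2}ds\right)
\end{equation}
and
\begin{equation}\label{coef}
c_N=\frac2\pi\left((-1)^{N-1}\int_0^{+\infty}s^{2N-2}\,\Re X_\nu(is)\,ds-\int_0^\omega s^{2N-2}\,\Im X_\nu(s+i0)\,ds\right).
\end{equation}
The same statements hold for $\widetilde X_\nu$, $\widetilde R_N$, $\widetilde c_N$ and $\widetilde\omega$, with $-\cos(\pi\nu)$ in place of $\cos(\pi\nu)$.
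\end{theorem}

If $\nu<\frac12$, then $\omega=0$, and \eqref{rep} reduces to the case treated in \cite{NemesZeros}. If $\nu=\frac12$, then $X_\nu(\beta)=\beta$. The next theorem covers all the remaining orders.

\begin{theorem}\label{thm2}
Let $\nu>\frac12$ and $\beta>\omega$, and let $N$ be a positive integer. If $(-1)^N\cos(\pi\nu)\ge0$, then $c_N<0$ and
\begin{equation}\label{bound1}
R_N(\beta,\nu)=\frac{c_N}{\beta^{2N-1}}\,\vartheta_N,\qquad
0<\frac{1}{1-c_{N+1}/(c_N\beta^2)}<\vartheta_N<\frac{1}{1-\omega^2/\beta^2}.
\end{equation}
Otherwise, this statement applies to $N+1$, and
\begin{equation}\label{bound2}
R_N(\beta,\nu)=\frac{c_N}{\beta^{2N-1}}+\frac{c_{N+1}}{\beta^{2N+1}}\,\vartheta_{N+1}.
\end{equation}
\end{theorem}

The condition $\beta>\omega$ holds for every positive zero of every cylinder function of order $\nu>\frac12$. For the $k$th positive zero $j_{\nu,k}$ of $J_\nu$, the upper bound in \eqref{bound1} reads
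\[
\vartheta_N<1+\frac{(2\nu-1)^2}{8k(2k+2\nu-1)},\qquad k=1,2,\ldots.
\]
For the zeros of the derivative, the two parities exchange roles.

\begin{theorem}\label{thm3}
Let $\nu\ge0$ and $\beta>\widetilde\omega$, and let $N$ be a positive integer. If $(-1)^N\cos(\pi\nu)\le0$, then $\widetilde c_N<0$ and
\begin{equation}\label{bound3}
\widetilde R_N(\beta,\nu)=\frac{\widetilde c_N}{\beta^{2N-1}}\,\widetilde\vartheta_N,\qquad
0<\frac{1}{1-\widetilde c_{N+1}/(\widetilde c_N\beta^2)}<\widetilde\vartheta_N<\frac{1}{1-\widetilde\omega^2/\beta^2}.
\end{equation}
Otherwise, this statement applies to $N+1$, and \eqref{bound2} holds with tildes.
\end{theorem}

To describe the remainders for large $N$, we use Dingle's basic terminant in the notation of \cite{NemesLommel}:
\[
\Pi_p(x)=\frac1{\Gamma(p)}\int_0^{+\infty}\frac{t^{p-1}e^{-t}}{1+(t/x)^2}dt,\qquad p,x>0 .
\]

\begin{theorem}\label{thm4}
Let $\nu\ge0$ be fixed. If $\cos(\pi\nu)\ne0$, then \eqref{mc1} diverges for every $\beta$, and
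\begin{equation}\label{late}
R_N(\beta,\nu)=(-1)^{N-1}\frac{\cos(\pi\nu)}{\pi}\frac{\Gamma(2N-1)}{(2\beta)^{2N-1}}\big(\Pi_{2N-1}(2\beta)+\mathcal O_\nu(N^{-2})\big)
\end{equation}
as $N\to+\infty$, uniformly for $\beta\ge\omega+1$. If $\nu\in\{\frac32,\frac52,\ldots\}$ and $\beta>\omega$, then \eqref{mc1} converges to $X_\nu(\beta)$, and $\vartheta_N$ tends to the upper bound in \eqref{bound1} as $N\to+\infty$. The corresponding statements hold for \eqref{mc2}, with the opposite sign in \eqref{late} and with $\nu=\frac12$ included in the convergent case.
\end{theorem}

We turn to the Airy functions. Let $a_k$, $a_k'$, $b_k$ and $b_k'$ be the $k$th negative zeros of $\Ai$, $\Ai'$, $\Bi$ and $\Bi'$. Define
\begin{gather}\label{TUVW}
\begin{aligned}
T(t)&=\big(\tfrac32X_{1/3}(\tfrac23t)\big)^{2/3},& V(t)&=\big(\tfrac32\pi T'(t)\big)^{-1/2},\\
U(t)&=\big(\tfrac32X_{2/3}(\tfrac23t)\big)^{2/3},& W(t)&=\big(\tfrac32\pi U(t)U'(t)\big)^{-1/2}.
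\end{aligned}
\end{gather}
These are the functions of \cite[\S9.9(iv)]{NIST} (see Section \ref{section4}). With $t_j=\frac38\pi j$, we have
\begin{gather}\label{values}
\begin{aligned}
a_k&=-T(t_{4k-1}),&\Ai'(a_k)&=(-1)^{k-1}V(t_{4k-1}),\\
b_k&=-T(t_{4k-3}),&\Bi'(b_k)&=(-1)^{k-1}V(t_{4k-3}),\\
a'_k&=-U(t_{4k-3}),&\Ai(a'_k)&=(-1)^{k-1}W(t_{4k-3}),\\
b'_k&=-U(t_{4k-1}),&\Bi(b'_k)&=(-1)^{k}W(t_{4k-1}),
\end{aligned}
\end{gather}
and, as $t\to+\infty$,
\begin{gather}\label{airyexp}
\begin{aligned}
t^{-2/3}T(t)&\sim1+\tfrac5{48}t^{-2}-\tfrac5{36}t^{-4}+\cdots,\\
t^{-2/3}U(t)&\sim1-\tfrac7{48}t^{-2}+\tfrac{35}{288}t^{-4}-\tfrac{181223}{207360}t^{-6}+\cdots,\\
\pi^{1/2}t^{-1/6}V(t)&\sim1+\tfrac5{48}t^{-2}-\tfrac{1525}{4608}t^{-4}+\cdots,\\
\pi^{1/2}t^{1/6}W(t)&\sim1-\tfrac7{96}t^{-2}+\tfrac{1673}{6144}t^{-4}-\cdots.
\end{aligned}
\end{gather}
Pittaluga and Sacripante \cite{PS} bounded the first few remainders for the zeros in 1991. In 1999, Fabijonas and Olver \cite{FO} computed further coefficients. The signs led them to ask whether the expansions of the zeros and of the stationary values are enveloping to all orders. The case of $T$ was settled in \cite{NemesZeros}. We settle the other three, and include $T$ since the proof covers it.

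\begin{theorem}\label{thm5}
Let $S(t)\sim\sum_{n=0}^\infty S_nt^{-2n}$ be any of the four expansions \eqref{airyexp}. Then $S_nS_{n+1}<0$ for all $n\ge1$. For every positive integer $N$ and every $t\ge\frac38\pi$,
\[
S(t)=\sum_{n=0}^{N-1}\frac{S_n}{t^{2n}}+\frac{S_N}{t^{2N}}\,\vartheta,
\]
where $0<\vartheta<1$ depends on $S$, $N$ and $t$. In particular, this applies to all the quantities \eqref{values} for all $k\ge1$. For $T$ and $V$, the statement holds for every $t>0$.
\end{theorem}

Theorem \ref{thm1} is proved in Section \ref{section2}, and Theorems \ref{thm2}--\ref{thm4} in Section \ref{section3}. Section \ref{section4} contains the proof of Theorem \ref{thm5}. In Section \ref{section5}, we consider sharpness and give numerical examples. A standard form of Cauchy's formula is recorded in Appendix \ref{appendixa}.

\section{Proof of the integral representations}\label{section2}

We treat the two halves of Theorem \ref{thm1} together. In the first case, let $\Theta=\Theta_\nu$, $X=X_\nu$ and
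\[
F(z)=e^{-\pi i(\nu+\frac12)}\frac{H^{(2)}_\nu(z)}{H^{(1)}_\nu(z)},\qquad m(z)=\frac\pi2zH^{(1)}_\nu(z)H^{(2)}_\nu(z),\qquad\kappa=\cos(\pi\nu).
\]
In the second case, let $\Theta=\widetilde\Theta_\nu$, $X=\widetilde X_\nu$ and
\[
F(z)=e^{-\pi i(\nu-\frac12)}\frac{H^{(2)\prime}_\nu(z)}{H^{(1)\prime}_\nu(z)},\qquad m(z)=\frac\pi2\frac{z^3H^{(1)\prime}_\nu(z)H^{(2)\prime}_\nu(z)}{z^2-\nu^2},\qquad\kappa=-\cos(\pi\nu).
\]
In this section and the next, we omit the tildes in the second case. The first lemma collects the properties of the Bessel functions that we need.

\begin{lemma}\label{lemma1}
In both cases, the following hold.
\begin{enumerate}
\item[(i)] The function $F$ is meromorphic for $|\arg z|<\pi$. The function $m$ is analytic for $\Im(z)>0$, and $mF'=-2iF$.
\item[(ii)] We have $F(x)=e^{-2i\Theta(x)}$ for $x>0$, and $|F(z)|\to1$ as $z\to0$ in the closed first quadrant.
\item[(iii)] For $y>0$, we have $F(iy)=p(y)+i\kappa$, where $p$ is real, $p'>0$, $|p(0+)|=\sqrt{1-\kappa^2}$ and $p(+\infty)=+\infty$.
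\item[(iv)] The function $\Theta$ continues analytically to large $z$ in $|\arg z|\le\frac34\pi$, where $\Theta(z)=z+\mathcal O(z^{-1})$ and $m(z)\to1$. Its inverse $X$ continues analytically to large $w$ in $|\arg w|\le\frac23\pi$, where $X(w)\sim w+\sum_{n\ge1}c_nw^{1-2n}$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
The Wronskian of $H^{(1)}_\nu$ and $H^{(2)}_\nu$ is $-4i/(\pi z)$. By Bessel's equation, the Wronskian of their derivatives is $1-\nu^2/z^2$ times this. Hence (i) holds. Part (ii) follows from the definitions, since $J_\nu/Y_\nu$ and $J'_\nu/Y'_\nu$ tend to zero at the origin.

For (iii), we use the connection formulae \cite[\S10.27]{NIST}
\begin{equation}\label{conn}
H^{(1)}_\nu(iy)=\frac2{\pi i}e^{-\frac\pi2i\nu}K_\nu(y),\qquad H^{(2)}_\nu(iy)=2e^{\frac\pi2i\nu}I_\nu(y)-H^{(1)}_\nu(iy).
\end{equation}
They give $F(iy)=p(y)+i\kappa$ with
\[
p(y)=\pi\frac{I_\nu(y)}{K_\nu(y)}+\sin(\pi\nu)\quad\text{and}\quad p(y)=-\pi\frac{I'_\nu(y)}{K'_\nu(y)}-\sin(\pi\nu),
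\]
respectively. Both quotients vanish at $0+$ and are unbounded at $+\infty$. The respective derivatives $p'(y)$ are $\pi/(yK_\nu(y)^2)$ and $\pi(y^2+\nu^2)/(y^3K'_\nu(y)^2)$, and these are positive.

By Hankel's expansions \cite[\S10.17]{NIST}, $e^{2iz}F(z)\sim P(-i/z)/P(i/z)$ in closed subsectors of $|\arg z|<\pi$. Here $P$ is a real formal power series with constant term $1$. Taking logarithms, we obtain the continuation of $\Theta$, together with an expansion of $\Theta(z)-z$ in odd powers of $1/z$ with real coefficients. Also, $m=1/\Theta'$. The statement about $X$ is the standard reversion theorem for asymptotic expansions of analytic functions (see \cite{FO} and \cite[Ch.~1]{Olver}). The reverted series is McMahon's.
\end{proof}

We now construct the continuation of $X$. Define
\[
\gamma(s)=-\tfrac12\arcsin(\kappa e^{-2s})+is,\quad s>0,
\]
so that $e^{-2i\gamma(s)}=\sqrt{e^{4s}-\kappa^2}+i\kappa$. We also write $\gamma$ for the curve itself, and put
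\[
D=\{\gamma(s)+\tau: s>0,\ \tau\ge0\},\qquad Q=\{w:\Re(w)\ge0,\ \Im(w)>0\}.
\]
If $\kappa\ge0$, then $Q\subset D$.

\begin{lemma}\label{lemma2}
The function $X$ of Lemma \ref{lemma1}(iv) continues analytically to a neighbourhood of $D\cup Q$, and it is bounded on bounded subsets of $D\cup Q$. It maps $\gamma$ into the positive imaginary axis, $D\setminus\gamma$ into the open first quadrant, and $Q\setminus D$ into the open second quadrant. On $D\cup Q$,
\begin{equation}\label{inverse}
F(X(w))=e^{-2iw},\qquad X'(w)=m(X(w)).
\end{equation}
\end{lemma}

\begin{proof}
Fix $s>0$. By Lemma \ref{lemma1}(iii), there is exactly one point $iy(s)$ of the positive imaginary axis at which $|F|=e^{2s}$. At this point $F=e^{-2i\gamma(s)}$, and $y(s)$ is continuous and increasing in $s$. Since $F'(iy)=-ip'(y)$, part (i) of that lemma gives
\begin{equation}\label{inward}
\Re\, m(iy(s))=\frac{2p(y(s))}{p'(y(s))}>0 .
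\end{equation}
Let $z(\tau)$ be the solution, for real $\tau$ and within the upper half-plane, of
\[
\frac{dz}{d\tau}=m(z),\qquad z(0)=iy(s).
\]
By Lemma \ref{lemma1}(i), $F(z(\tau))=e^{-2i(\gamma(s)+\tau)}$. In particular, $|F(z(\tau))|=e^{2s}$.

By \eqref{inward}, $z(\tau)$ lies in the open first quadrant for small $\tau>0$. A first return to the imaginary axis could occur only at $iy(s)$, and it would require $\Re(dz/d\tau)\le0$ there. This contradicts \eqref{inward}. Next, choose $r$ and $C$ so that $|m(z)|\le C$ for $|z|\ge r$ in the closed first quadrant. Then
\begin{equation}\label{growth}
|z(\tau)|\le\max(r,y(s))+C\tau\qquad(\tau\ge0).
\end{equation}
By Lemma \ref{lemma1}(ii), a bounded part of the level set $|F|=e^{2s}>1$ in the closed first quadrant stays at a positive distance from the real axis. Thus, on any finite interval of non-negative $\tau$, the solution remains in a compact subset of the upper half-plane. It therefore exists for all $\tau\ge0$.

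Define $X(\gamma(s)+\tau)=z(\tau)$. By continuous dependence on initial values, and allowing small negative $\tau$, this is a continuous function on a neighbourhood of $D$. It satisfies $F(X(w))=e^{-2iw}$. By Lemma \ref{lemma1}(i), $F'\ne0$ at every point of the upper half-plane where $F$ is finite and non-zero. Hence $X$ is analytic. By \eqref{growth}, it is bounded on bounded subsets of $D$.

Suppose that $\kappa<0$, and let $w\in(Q\setminus D)\cup\gamma$. Then $e^{-2iw}=\xi+i\eta$ with $\xi>0$ and $\kappa\le\eta\le0$. Using the principal logarithm, put
\begin{equation}\label{star}
w^*=\frac i2\log\big(\xi+i(2\kappa-\eta)\big).
\end{equation}
Since $2\kappa-\eta\le\kappa\le\eta\le0$, we have
\[
\Im(w^*)\ge\Im(w),\qquad0<\Re(w^*)<\tfrac\pi4,\qquad e^{2\Im(w^*)}\sin(2\Re(w^*))=\eta-2\kappa\ge|\kappa| .
\]
Hence $w^*\in D$. If $w\in\gamma$, then $w^*=w$, and otherwise $w^*\notin\gamma$. The map $w\mapsto w^*$ is anti-analytic, so
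\begin{equation}\label{reflect}
X(w)=-\overline{X(w^*)}
\end{equation}
defines an analytic function near $(Q\setminus D)\cup\gamma$. It agrees with the previous one on $\gamma$, where $X$ is purely imaginary, and is therefore its continuation. It is bounded on bounded sets and maps $Q\setminus D$ into the open second quadrant. The identities \eqref{inverse} persist by analytic continuation.

It remains to identify this function with that of Lemma \ref{lemma1}(iv). For large $s$, the numbers $\Theta(iy(s))$ and $\gamma(s)$ differ by a multiple of $\pi$, and their real parts tend to zero. They are therefore equal. So the two functions agree on the distant part of $\gamma$, and hence for all large $w\in D\cup Q$.
\end{proof}

We can now prove Theorem \ref{thm1}. The original real function $X$ is analytic on a union of discs centred on $(\omega,+\infty)$ and contained in the right half-plane. The upper half of this union is connected, and for large $w$ the function agrees there with that of Lemma \ref{lemma2}. Hence they agree throughout. By Schwarz reflection, $X$ is analytic in the cut half-plane. By Lemmas \ref{lemma1}(iv) and \ref{lemma2}, $X(w)-w$ is bounded there.

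The point $is$ lies in $D\setminus\gamma$, on $\gamma$, or in $Q\setminus D$, according as $\kappa$ is positive, zero or negative. Thus $\Re X(is)$ has the sign of $\kappa$. Since $\Im X>0$ on $Q$, the boundary values satisfy $\Im X(s+i0)\ge0$.

Finally, define $g$ by $g(w^2)=X(w)/w-1$. This function satisfies the assumptions of Proposition \ref{prop1} with $L=\omega^2$, $q=\frac12$ and $g_n=c_{n+1}$. Its density is given by
\begin{equation}\label{density}
\rho(-s^2)=\frac{\Re X(is)}{\pi s}\quad(s>0),\qquad\rho(s^2)=-\frac{\Im X(s+i0)}{\pi s}\quad(0<s<\omega).
\end{equation}
The proposition yields
\begin{equation}\label{lambdarep}
c_N=\int_{-\infty}^{\omega^2}\lambda^{N-1}\rho(\lambda)d\lambda,\qquad
R_N(\beta,\nu)=\frac1{\beta^{2N-1}}\int_{-\infty}^{\omega^2}\frac{\lambda^{N-1}\rho(\lambda)}{1-\lambda/\beta^2}d\lambda .
\end{equation}
The substitutions $\lambda=\mp s^2$ turn these into \eqref{coef} and \eqref{rep}, and the proof is complete.

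\section{Proof of the error bounds}\label{section3}

We begin with Theorems \ref{thm2} and \ref{thm3}. In both, the condition on $N$ is $(-1)^N\kappa\ge0$. Under this condition, \eqref{density} shows that $\lambda^{N-1}\rho(\lambda)\le0$ on both sides of the origin. Under the assumptions of either theorem $c_1\ne0$, so $\rho$ does not vanish almost everywhere. It follows that $c_N<0$, and that
\[
d\sigma_N(\lambda)=c_N^{-1}\lambda^{N-1}\rho(\lambda)d\lambda
\]
is an absolutely continuous probability measure on $(-\infty,\omega^2)$. By \eqref{lambdarep},
\[
\vartheta_N=\int\frac{d\sigma_N(\lambda)}{1-\lambda/\beta^2},\qquad\int\lambda\,d\sigma_N(\lambda)=\frac{c_{N+1}}{c_N}<\omega^2 .
\]
For $\beta>\omega$, the kernel $(1-\lambda/\beta^2)^{-1}$ is positive, strictly increasing and strictly convex on $(-\infty,\omega^2]$. Its value at $\lambda=\omega^2$ gives the upper bounds in \eqref{bound1} and \eqref{bound3}. Jensen's inequality gives the lower bounds. If $(-1)^N\kappa<0$, then $N+1$ satisfies the condition, and \eqref{bound2} follows from $R_N=c_N\beta^{1-2N}+R_{N+1}$.

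We turn to Theorem \ref{thm4}, and first assume that $\kappa\ne0$. The number $X(\gamma(s))$ is purely imaginary, and $is-\gamma(s)=\frac12\arcsin(\kappa e^{-2s})$. By Lemma \ref{lemma1}(iv), $X'=1+\mathcal O_\nu(s^{-2})$ on the segment from $\gamma(s)$ to $is$ when $s$ is large. Hence
\[
\Re X(is)=\tfrac12\kappa e^{-2s}+\mathcal O_\nu(s^{-2}e^{-2s}).
\]
This holds for all $s>0$, because $X(is)$ is bounded for bounded $s$. Insert it into the first integral in \eqref{rep}. The main term contributes $\kappa2^{-2N}\Gamma(2N-1)\Pi_{2N-1}(2\beta)$, and the error term contributes $\mathcal O_\nu(2^{-2N}\Gamma(2N-3))$. For $\beta\ge\omega+1$, the second integral is $\mathcal O_\nu(\omega^{2N})$, which is absorbed by this error. This proves \eqref{late}. The same computation in \eqref{coef} gives
\[
c_N=(-1)^{N-1}\frac\kappa\pi\frac{\Gamma(2N-1)}{2^{2N-1}}\big(1+\mathcal O_\nu(N^{-2})\big),
\]
so the series diverges for every $\beta$.

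Now assume that $\kappa=0$ and $c_1\ne0$. Then $\rho$ is supported in $[0,\omega^2]$, and necessarily $\omega>0$. By \eqref{lambdarep}, $R_N(\beta,\nu)\to0$ for $\beta>\omega$. If $\rho$ vanished almost everywhere on an interval ending at $\omega^2$, then \eqref{lambdarep} would make $X$ analytic at $\omega$. This is impossible, since $X'(\beta)=m(X(\beta))\to+\infty$ as $\beta\to\omega+$. Indeed, $m(0+)=+\infty$ in the first case, where $\nu\geq\frac32$, and $m(\nu+)=+\infty$ in the second. Thus $\omega^2$ belongs to the support of $\rho$. The measures $\sigma_N$ therefore converge weakly to the unit mass at $\omega^2$, and $\vartheta_N\to(1-\omega^2/\beta^2)^{-1}$.

\section{Application to the Airy functions}\label{section4}

In this section, $\nu$ is $\frac13$ or $\frac23$, $X=X_\nu$ and $w=\frac23t$. For $\nu=\frac13$, we have $\kappa=\frac12$ and $\omega=0$. For $\nu=\frac23$, we have $\kappa=-\frac12$ and $\omega=\gamma(0+)=\frac\pi{12}$.

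We first recall the link with the Airy functions. For $x>0$ and $\zeta=\frac23x^{3/2}$, we have \cite[\S9.8]{NIST}
\[
\Bi(-x)+i\Ai(-x)=\mathcal M(x)e^{i(\Theta_{1/3}(\zeta)+\frac\pi4)},\qquad
\Bi'(-x)+i\Ai'(-x)=\mathcal N(x)e^{i(\Theta_{2/3}(\zeta)-\frac\pi4)},
\]
with positive $\mathcal M$ and $\mathcal N$. Since $\Ai\Bi'-\Ai'\Bi=1/\pi$, the $x$-derivatives of the two phases are $1/(\pi\mathcal M^2)$ and $x/(\pi\mathcal N^2)$. Hence \eqref{TUVW} gives $V=1/(\pi\mathcal M(T))$ and $W=1/(\pi\mathcal N(U))$, and \eqref{values} follows. Moreover, the solution
\[
u_w(x)=\Ai(x)\cos\big(w-\tfrac\pi4\big)-\Bi(x)\sin\big(w-\tfrac\pi4\big)
\]
of Airy's equation satisfies
\begin{equation}\label{critical}
u_w'(-U(t))=0,\qquad u_w(-U(t))=W(t).
\end{equation}

The first two functions in \eqref{airyexp} equal $(X(w)/w)^{2/3}$, with $\nu=\frac13$ and $\frac23$, respectively. The last two equal
\[
G_\nu(w)=(X(w)/w)^{\frac12-\nu}X'(w)^{-\frac12}.
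\]
For $w\in Q$, put $y=-iX(w)$, so that $\Re(y)>0$. By \eqref{conn} and \eqref{inverse}, $X'(w)=\frac2\pi yK_\nu(y)^2e^{-2iw}$. Since $G_\nu\to1$ at infinity, we obtain
\begin{equation}\label{G}
G_\nu(w)=\sqrt{\frac\pi2}\,\frac{(-iw)^{\nu-\frac12}e^{iw}}{y^\nu K_\nu(y)} .
\end{equation}
The next lemma shows that this formula continues $G_\nu$ analytically to $Q$.

\begin{lemma}\label{lemma3}
Let $\nu\in\{\frac13,\frac23\}$. The function $y^\nu K_\nu(y)$ is continuous and has no zeros for $\Re(y)\ge0$. Let $-\psi(y)$ be its continuous argument, normalized to vanish for $y\ge0$. Then, for $\Re(y)>0$, $\psi(y)$ has the sign of $\Im(y)$, and $|\psi(y)|\le|\Im(y)|+\frac\pi6$. Furthermore,
\begin{equation}\label{strip}
|\Re X(w)-\Re(w)|\le\tfrac\pi{12}\qquad(w\in D\setminus\gamma).
\end{equation}
\end{lemma}

\begin{proof}
We use a special case of the Laplace integral on which \cite{NemesLommel} is based (cf.\ \cite[eq.~10.32.8]{NIST}):
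\[
h_\nu(y):=\sqrt{\frac{2y}\pi}\,e^yK_\nu(y)=\frac1{\Gamma(\nu+\frac12)}\int_0^{+\infty}e^{-x}x^{\nu-\frac12}\Big(1+\frac x{2y}\Big)^{\nu-\frac12}dx,\qquad|\arg y|<\pi .
\]
The argument of $1+x/(2y)$ lies between $0$ and $-\arg y$, and $|\nu-\frac12|=\frac16$. Therefore
\begin{equation}\label{argh}
h_\nu(y)\ne0,\qquad|\arg h_\nu(y)|\le\tfrac16|\arg y| .
\end{equation}
As $y^\nu K_\nu(y)\to2^{\nu-1}\Gamma(\nu)$ at the origin, the first assertion follows. The bound for $|\psi|$ follows from
\[
\psi(y)=\Im(y)-(\nu-\tfrac12)\arg y-\arg h_\nu(y).
\]
Since $(y^\nu K_\nu)'=-y^\nu K_{1-\nu}$, the derivative of $\psi$ with respect to $\Im(y)$ is $\Re(h_{1-\nu}/h_\nu)$. This is positive by \eqref{argh}, which gives the sign of $\psi$.

For $\Re(z)>0$, we have $F(z)=e^{-2iz}h_\nu(iz)/h_\nu(-iz)$. By \eqref{inverse}, the continuous function
\[
w-X(w)-\tfrac i2\big(\log h_\nu(iX(w))-\log h_\nu(-iX(w))\big)
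\]
on $D\setminus\gamma$ takes values in $\pi\mathbb Z$. It tends to zero along the ray $\arg w=\frac\pi4$, so it vanishes identically. Taking real parts, and using \eqref{argh} with $|\arg(iX)|+|\arg(-iX)|=\pi$, we obtain \eqref{strip}.
\end{proof}

\begin{lemma}\label{lemma4}
For $s>0$, we have $\Im G_{1/3}(is)<0$ and $\Im G_{2/3}(is)>0$. For $0<s<\frac\pi{12}$, we have $\Im G_{2/3}(s+i0)<0$.
\end{lemma}

\begin{proof}
Let $w=is$. By \eqref{G}, $G_\nu(w)$ has argument $\psi(y)$, where $\Im(y)=-\Re X(is)$. If $\nu=\frac13$, then $-\frac\pi{12}\le\Im(y)<0$ by \eqref{strip}. If $\nu=\frac23$, then \eqref{reflect} and \eqref{strip} give
\[
0<\Im(y)=\Re X(w^*)\le\Re(w^*)+\tfrac\pi{12}<\tfrac\pi3 .
\]
By Lemma \ref{lemma3}, $\psi(y)$ lies in $(-\frac\pi2,0)$ in the first case and in $(0,\frac\pi2)$ in the second. This proves the first two inequalities.

Now let $\nu=\frac23$ and $0<w<\frac\pi{12}$. In \eqref{star}, we have $\kappa<\eta<0$, so $w^*\in D\setminus\gamma$. Thus \eqref{reflect} continues $X$ analytically from above across this interval, with values in the open second quadrant. The identities \eqref{critical} and \eqref{G} remain valid there.

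We claim that $X(w)\to0$ as $w\to\frac\pi{12}-$. In this limit $w^*\to\frac\pi{12}$, so $w^*=\gamma(s)+\tau$ with $s,\tau\to0$. Since $p(0+)=\sin\frac{2\pi}3>0$, we have $y(s)\to0$. The number $r$ in \eqref{growth} may be taken arbitrarily small, because $m$ has no pole on the positive axis. The claim follows.

By \eqref{G}, an argument of $G_{2/3}(w)$, and hence of $W(t)$, is
\[
A(w)=w-\tfrac\pi{12}+\psi(y).
\]
Since $\Im(y)>0$, we have $A(w)>-\frac\pi{12}$. Also, $A(w)\to0$ as $w\to\frac\pi{12}-$. It suffices to prove that $A(w)<0$.

For this we use the classical Green's identity argument. Write $U(t)=a+ib$. Then $b>0$, because $\frac\pi3<\arg U(t)<\frac{2\pi}3$. The function $v(x)=u_w(-a-ix)$ satisfies
\[
v''=(a+ix)v,\qquad v(0)\in\mathbb R,\qquad v'(b)=0,\qquad v(b)=W(t)\ne0 .
\]
Hence $\big(\Im(\overline vv')\big)'=x|v|^2$, and so $\Im(\overline vv')<0$ on $[0,b)$. Consequently, $v$ has no zeros on $[0,b]$, and the increment of its argument satisfies
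\[
\Delta(w)=\int_0^b\Im\frac{v'(x)}{v(x)}\,dx<0 .
\]
Since $v(0)$ is real, $A(w)-\Delta(w)\in\pi\mathbb Z$. This difference is continuous in $w$. As $w\to\frac\pi{12}-$, we have $a,b\to0$ and $u_{\pi/12}(0)>0$, so $\Delta(w)\to0$. Thus $A(w)=\Delta(w)<0$.
\end{proof}

We now prove Theorem \ref{thm5}. Define $g$ by
\[
g(t^2)=\begin{cases}S(t)-1&\text{for $T$ and $V$},\\ 1-S(t)&\text{for $U$},\\ t^{-2}S(t)&\text{for $W$},\end{cases}
\]
and put $L=0$ for $T$ and $V$, and $L=\pi^2/64$ for $U$ and $W$. By Theorem \ref{thm1}, \eqref{G} and Schwarz reflection, $g$ is analytic off $(-\infty,L]$. By Lemma \ref{lemma1}(iv), it has a real expansion $g(z)\sim\sum_{n\geq0} g_nz^{-n-1}$, uniformly for $|\arg z|<\pi$. For bounded $w$, the function $X$ is bounded, and $G_\nu(w)=\mathcal O(|w|^{\nu-1/2})$ by \eqref{G} and Lemma \ref{lemma3}. Hence Proposition \ref{prop1} applies with $q=\frac{11}{12}$.

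In all four cases, the density $\rho$ is non-negative. For $V$ and $W$, this is Lemma \ref{lemma4}; note that the factor $t^{-2}$ is negative on the imaginary axis. For $T$, the argument of $X(w)/w$ lies in $(-\frac\pi2,0)$ on the positive imaginary axis. For $U$, it lies in $(0,\frac\pi2)$ there, and in $(\frac\pi2,\pi)$ on the upper side of the cut. Also, $\rho$ is not almost everywhere zero, since $g_0\ne0$.

Put
\[
r_n(t)=\int_{-\infty}^L\frac{\lambda^n\rho(\lambda)}{1-\lambda/t^2}d\lambda,\qquad t>\sqrt L .
\]
By Proposition \ref{prop1}, the remainder after $n$ terms in the expansion of $g(t^2)$ is $r_n(t)t^{-2n-2}$. In particular,
\begin{equation}\label{rec}
r_0(t)=t^2g(t^2),\qquad r_{n+1}(t)=t^2\big(r_n(t)-g_n\big).
\end{equation}
It is enough to prove that
\begin{equation}\label{alt}
(-1)^nr_n(t)>0\qquad\text{for all }n\ge0 .
\end{equation}
Indeed, $g_n=r_n-t^{-2}r_{n+1}$ then has the sign $(-1)^n$, and $0<r_n/g_n<1$. These are the assertions of the theorem.

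The inequality \eqref{alt} is immediate if $L=0$, and also if $n$ is even. There remain $U$ and $W$ with $n$ odd. In that case, the derivative of $\lambda^n/(1-\lambda/t^2)$ with respect to $t^{-2}$ is non-negative, so $r_n(t)$ is non-increasing in $t$. We may therefore take $t=t_1=\frac38\pi$. For odd $n\ge3$ and $x\le1$, we have $x^n\le x^3+x^2$, as one sees separately on $(-\infty,-1]$, $[-1,0]$ and $[0,1]$. With $x=\lambda/L$, this gives
\[
r_n\le L^{n-3}(r_3+Lr_2).
\]
Thus it suffices to check that $r_1<0$ and $r_3+Lr_2<0$ at the single point $t_1$. We have \cite[Table 9.9.1]{NIST}
\[
U(t_1)=-a_1'=1.018792\ldots,\qquad W(t_1)=\Ai(a_1')=0.535656\ldots.
\]
From \eqref{airyexp} and \eqref{rec}, we obtain the following values, rounded to three decimals:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc|cccc}
 &g_0&g_1&g_2&r_0(t_1)&r_1(t_1)&r_2(t_1)&r_3(t_1)\\ \hline
U&\frac7{48}&-\frac{35}{288}&\frac{181223}{207360}&0.120&-0.035&0.119&-1.047\\
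W&1&-\frac7{96}&\frac{1673}{6144}&0.976&-0.034&0.054&-0.302
\end{array}
\]
Since $L<1$, both inequalities hold in both cases. This completes the proof of Theorem \ref{thm5}.

\section{Discussion}\label{section5}

We have bounded the remainders of both of McMahon's expansions for all real orders and all truncation indices. We close by considering how far the bounds could be improved.

For fixed $\nu$ and $N$, both bounds for $\vartheta_N$ in \eqref{bound1} tend to $1$ as $\beta\to+\infty$. The lower bound is the more accurate: it differs from $\vartheta_N$ by $\mathcal O_{\nu,N}(\beta^{-4})$, because both equal $1+c_{N+1}/(c_N\beta^2)$ to that order. The upper bound does not depend on $N$. By Theorem \ref{thm4}, it is the best bound with this property when $\nu=\frac32,\frac52,\ldots$, for every $\beta>\omega$. The same remarks apply to \eqref{bound3}.

The distinction between the two parities cannot be removed. If $4\nu^2=\frac{31}7$, then $c_2=0$, whereas Theorem \ref{thm2} shows that $R_2(\beta,\nu)=R_3(\beta,\nu)<0$. So no multiple of the first omitted term can bound the remainder for all $\nu$ and $N$, and a second term as in \eqref{bound2} is needed.

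If $\nu$ is fixed, $\cos(\pi\nu)\neq0$ and $N$ is the integer nearest to $\beta$, then \eqref{late} and Stirling's formula give
\[
R_N(\beta,\nu)=\mathcal O_\nu\big(\beta^{-\frac12}e^{-2\beta}\big)
\]
as $\beta\to+\infty$, and likewise for $\widetilde R_N(\beta,\nu)$. Thus the divergent expansions determine the zeros with an exponentially small error.

In Theorem \ref{thm5}, some restriction on $t$ is necessary for $U$. As $t\to\frac\pi8+$, we have $U(t)\to0$. For $N=1$, the number $\vartheta$ then tends to $\frac{48}7\cdot\frac{\pi^2}{64}$, which exceeds $1$.

Table \ref{table1} shows the bounds \eqref{bound1} and \eqref{bound3} for some small zeros, where the expansions are least favourable.

\begin{table}[ht]
\begin{center}
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
\hline
zero&$N$&remainder&lower bound&$\vartheta_N$ or $\widetilde\vartheta_N$&upper bound\\ \hline
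$j_{1,1}$&$1$&$-0.0953$&$0.996$&$0.998$&$1.042$\\
$j_{2,1}$&$2$&$-0.0211$&$1.105$&$1.109$&$1.225$\\
$j_{10,1}$&$2$&$-0.8277$&$1.554$&$1.696$&$3.149$\\
$j_{10,5}$&$2$&$-0.1149$&$1.142$&$1.147$&$1.311$\\
$j'_{1,1}$&$2$&$-0.1436$&$1.454$&$1.674$&$3.563$\\
\end{tabular}}
\end{center}
\caption{Remainders for some zeros $j_{\nu,k}$ of $J_\nu$ and $j'_{\nu,k}$ of $J'_\nu$, their ratios to the first omitted term, and the bounds for these ratios.}
\label{table1}
\end{table}

\appendix

\section{A Cauchy integral representation}\label{appendixa}

The following standard fact is used in Sections \ref{section2} and \ref{section4}.

\begin{proposition}\label{prop1}
Let $L\ge0$ and $0<q<1$. Suppose that $g$ is analytic in $\mathbb C\setminus(-\infty,L]$, is real on $(L,+\infty)$, and satisfies $|g(z)|\le C|z|^{-q}$. Suppose also that $g(z)\sim\sum_{n\ge0}g_nz^{-n-1}$ as $z\to\infty$, uniformly for $|\arg z|<\pi$. Then $\rho(\lambda)=-\frac1\pi\Im g(\lambda+i0)$ exists almost everywhere, and for every $n\ge0$,
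\[
g_n=\int_{-\infty}^L\lambda^n\rho(\lambda)d\lambda,\qquad
g(z)=\sum_{j=0}^{n-1}\frac{g_j}{z^{j+1}}+\frac1{z^{n+1}}\int_{-\infty}^L\frac{\lambda^n\rho(\lambda)}{1-\lambda/z}d\lambda .
\]
The integrals converge absolutely.
\end{proposition}

\begin{proof}
The function $z^qg(z)$ is bounded in the upper half-plane, so the boundary values exist by Fatou's theorem. For $\Im(z)>\varepsilon>0$, Cauchy's formula in the half-planes above $\mathbb R+i\varepsilon$ and below $\mathbb R-i\varepsilon$ gives
\[
g(z)=\frac1{2\pi i}\int_{-\infty}^{+\infty}\left(\frac{g(\lambda+i\varepsilon)}{\lambda+i\varepsilon-z}-\frac{g(\lambda-i\varepsilon)}{\lambda-i\varepsilon-z}\right)d\lambda .
\]
For small $\varepsilon$, the integrand is dominated by a constant multiple of $|\lambda|^{-q}(1+|\lambda|)^{-1}$. Letting $\varepsilon\to0+$ and using $g(\overline z)=\overline{g(z)}$, we find
\[
g(z)=\int_{-\infty}^L\frac{\rho(\lambda)}{z-\lambda}d\lambda .
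\]
By analytic continuation, this holds in the whole cut plane. The coefficients $g_n$ are real and the expansion is uniform, so $\rho(\lambda)$ decays faster than any power of $|\lambda|$ as $\lambda\to-\infty$. We may therefore insert
\[
\frac1{z-\lambda}=\sum_{j=0}^{n-1}\frac{\lambda^j}{z^{j+1}}+\frac{\lambda^n}{z^{n+1}(1-\lambda/z)} .
\]
Letting $z\to+\infty$ identifies the moments of $\rho$ with the coefficients $g_j$.
\end{proof}

\end{document}
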